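\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\PW}{PW_\tau^p}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Restriction operator for arbitrary sequences]{Divided Differences and the Restriction Operator on Paley--Wiener Spaces for Arbitrary Sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $0<p\le\infty$ we describe the Blaschke sequences $\Lambda\subset\C$ for which the restriction operator is an isomorphism from $\PW$ onto a natural trace space. For $1<p<\infty$ this space is given by divided differences. Nothing is assumed about separation, density or multiplicities, and the answer is a single Muckenhoupt condition. This extends theorems of Lyubarskii and Seip (Carleson sequences) and of Gaunard ($N$-Carleson sequences). For $1<p<\infty$ we also characterize complete free interpolation on clusters of bounded size and arbitrary cardinality, with no target space prescribed. The bound on the size cannot be relaxed.
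\end{abstract}

\maketitle

\section{Introduction}

For $\tau>0$ and $0<p\le\infty$, the \emph{Paley--Wiener space} $\PW$ is the space of entire functions of exponential type at most $\tau$ that belong to $L^p(\R)$. A sequence $\Lambda\subset\C$ gives rise to the \emph{restriction operator} $R_\Lambda:f\mapsto f|\Lambda$. We ask when $R_\Lambda$ is injective and has a range that can be described directly on $\Lambda$. For $p=2$ this is the question of Riesz bases made of exponentials, or of groups of exponentials, in $L^2(-\tau,\tau)$.

When the range is to be a weighted $l^p$ space, the answer is due to Pavlov, Nikolskii and Hru\v s\v c\"ev \cite{HNP81} and Minkin \cite{Mi92} for $p=2$, and to Lyubarskii and Seip \cite{LS97} for $1<p<\infty$. The latter also observed that no such sequence exists for other $p$. The Carleson condition is then necessary, together with the \emph{Muckenhoupt condition} for a weight $W^p$ built from $\Lambda$:
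\[
(A_p)\qquad \|W\|_{L^p(I)}\,\|W^{-1}\|_{L^q(I)}\le C|I|\quad\text{for all intervals }I,\qquad \tfrac1p+\tfrac1q=1 .
\]

On a union of $N$ Carleson sequences (an \emph{$N$-Carleson sequence}), traces of Hardy spaces are described by divided differences on groups $\sigma_n$ of at most $N$ close points \cite{Va84,Ha96,BNO96}. Avdonin and Ivanov \cite{AI01} obtained the corresponding Riesz bases for $\Lambda$ in a strip. Gaunard \cite{Ga11} treated the whole plane and every $1<p<\infty$.

\begin{thm}[Gaunard]\label{thm:G}
Let $1<p<\infty$. Suppose that $\Lambda$ is $N$-Carleson in every horizontal half-plane and relatively dense, that is, $\sup_{x\in\R}\dist(x,\Lambda)<\infty$. Put $d_N(x)=\inf_n\prod_{\lambda\in\sigma_n}|x-\lambda|$. Then $R_\Lambda$ is an isomorphism from $\PW$ onto the weighted $l^p$ space of divided differences on the groups $\sigma_n$ if and only if $S(z)=\lim_{r\to\infty}\prod_{|\lambda|<r}(1-z/\lambda)$ exists, has exponential type $\tau$, and $(|S|/d_N)^p$ satisfies $(A_p)$.
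\end{thm}

Our first result, Theorem \ref{thm:A}, removes both hypotheses on $\Lambda$, allows arbitrary multiplicities, and covers $0<p\le\infty$.

Our second result, Theorem \ref{thm:B}, does not prescribe the range. We split $\Lambda$ into clusters of bounded size and ask only that $R_\Lambda$ be injective and that the data on different clusters can be switched on and off independently. We prove that this forces the Muckenhoupt condition, even though the clusters may contain arbitrarily many points. The difficulty is that on a large cluster the trace norms of $\PW$ and of the Hardy space need not be comparable, so one cannot start by passing to the Hardy space. Theorem \ref{thm:C} shows that the result becomes false if the size of the clusters is allowed to grow, however slowly.

Some parts of the case $p=2$ have precedents. For $\Lambda$ in a half-plane, Theorem \ref{thm:A} is in substance the Toeplitz operator criterion of \cite{HNP81}. Belov and Lyubarskii \cite{BL16} used $(A_2)$ without the Carleson condition to construct a summation method. Minkin \cite{Mi96} gave criteria for unconditional bases with brackets made of neighbouring exponents. We have not been able to check the exact hypotheses of that paper, and the case $p=2$ of Theorem \ref{thm:B} may overlap with it.

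Section 2 defines the trace space and Section 3 deals with clusters. The main results are stated in Section 4 and proved in Section 5. Section 6 contains examples concerning the size of the clusters.

We write $\C_a^\pm=\{\im z\gtrless a\}$, $\C^\pm=\C_0^\pm$ and $d(z)=1+|\im z|$. The open disc of centre $z$ and radius $r$ is $D(z,r)$, and $\mathcal P[u]$ is the Poisson integral of $u$ in either half-plane $\C^\pm$. Constants implied by $\lesssim$ and $\asymp$ may depend on $\tau$, $p$, the sequence and its partition.

\section{Divided Differences}

Our sequences have no finite accumulation point, and their points may be repeated. A \emph{datum} on $\Lambda$ prescribes $k$ Taylor coefficients at each point of multiplicity $k$. Equality and vanishing on $\Lambda$ always take multiplicities into account. We call $\Lambda$ a \emph{Blaschke sequence} if $\sum d(\lambda)/(1+|\lambda|^2)<\infty$. If this fails, no nonzero finitely supported datum is the trace of a function of $\PW$. Put
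\[
\Lambda^\pm=\Lambda\cap\C^\pm_{\mp1},\qquad \mathcal H^p_\pm=e^{\mp i\tau z}H^p(\C^\pm_{\mp2}).
\]

\begin{defn}
$X^p_\tau(\Lambda)$ is the space of data $a$ for which there are $F^\pm\in\mathcal H^p_\pm$ with $F^\pm=a$ on $\Lambda^\pm$. Its (quasi-)norm is the infimum of $\|F^+\|+\|F^-\|$.
\end{defn}

This space has an explicit description. Enumerate $\Lambda^+=(\lambda_k)$ in any order and let $\lambda^*=\bar\lambda-4i$. Denote by $[\lambda_1,\dots,\lambda_k]$ the ordinary (confluent) divided difference, and put
\[
\Delta_k^+(a)=[\lambda_1,\dots,\lambda_k]\Big(a(z)e^{i\tau z}\prod_{j<k}(z-\lambda_j^*)\Big),\qquad
e_k(z)=\frac{\prod_{j<k}(z-\lambda_j)}{\prod_{j\le k}(z-\lambda_j^*)},
\]
\[
\mathcal N_n^+a=\sum_{k\le n}(\lambda_k-\lambda_k^*)\Delta^+_k(a)\,e_k .
\]
Define $\Delta_k^-$ and $\mathcal N_n^-$ in the same way from $\Lambda^-$, with $\lambda^*=\bar\lambda+4i$ and $e^{-i\tau z}$.

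\begin{prop}\label{prop:newton}
For $1<p<\infty$,
\[
\|a\|_{X^p_\tau(\Lambda)}\asymp\sum_\pm\sup_n\|\mathcal N_n^\pm a\|_{L^p(\R\mp2i)} .
\]
In particular $\|a\|^2_{X^2_\tau(\Lambda)}\asymp\sum_\pm\sum_k d(\lambda_k)|\Delta_k^\pm(a)|^2$.
\end{prop}

\begin{proof}
The $e_k$ form the classical Malmquist--Takenaka orthogonal system in $H^2(\C^+_{-2})$, with $\|e_k\|_2^2=\pi/(2+\im\lambda_k)$. Suppose that $F\in H^p(\C_{-2}^+)$ equals $ae^{i\tau z}$ at $\lambda_1,\dots,\lambda_n$. By the residue theorem, $\mathcal N_n^+a$ is the $n$-th partial sum of the expansion of $F$ in this system. Hence $\mathcal N_n^+a=F-B_nP_+(F/B_n)$, where $B_n$ is the Blaschke product of these $n$ points and $P_+$ is the Riesz projection. Thus $\|\mathcal N_n^+a\|_p\lesssim\|F\|_p$, and $\mathcal N_n^+a$ interpolates the same $n$ values. Conversely, if the $\mathcal N_n^+a$ are bounded in $H^p$, a subsequence converges locally uniformly to a function interpolating on all of $\Lambda^+$. The lower half-plane is symmetric.
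\end{proof}

\begin{rem}\label{rem:same}
If $\Lambda$ is $N$-Carleson in every half-plane, Hartmann's trace theorem \cite{Ha96}, applied in $\C^\pm_{\mp2}$, identifies $X^p_\tau(\Lambda)$ with the space of Theorem \ref{thm:G}. Indeed, on groups of at most $N$ points near $\R$, Euclidean and pseudohyperbolic divided differences give equivalent norms, and the factors $e^{\pm i\tau z}$ are harmless.
\end{rem}

\section{Clusters}

We consider partitions $\Lambda=\bigcup_n\sigma_n$ into nonempty finite sets, all copies of a point being put in the same set. For a set $E$ of indices, let $\Lambda_E=\bigcup_{n\in E}\sigma_n$.

\begin{defn}
The $\sigma_n$ are \emph{clusters} if there is $K\ge1$ such that
\begin{equation}\label{eq:cluster}
|\lambda-\mu|\le Kd(\lambda),\qquad \lambda,\mu\in\sigma_n,\ n\ge1 .
\end{equation}
The partition satisfies the \emph{generalized Carleson condition} $(GC)$ if
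\[
\inf_E\ \inf_{z\in\C^\pm_{\mp2}}\big(|B^\pm_E(z)|+|B^\pm_{E^c}(z)|\big)>0,
\]
where $B_E^\pm$ is the Blaschke product of $\C^\pm_{\mp2}$ with zeros $\Lambda_E\cap\Lambda^\pm$.
\end{defn}

Condition \eqref{eq:cluster} holds when the $\sigma_n$ have bounded diameter for the metric $|dz|/d(z)$, for instance when each of them is one multiple point. It limits neither their cardinalities nor their mutual distances. Condition $(GC)$ is Vasyunin's, see \cite[Lecture IX]{Ni86}.

From \eqref{eq:cluster} we get an alternative. For each cluster $\sigma$ and each $r\ge20K$,
\begin{equation}\label{eq:alt}
\begin{gathered}
\text{either }|\im\lambda|\ge r/(20K)\text{ on }\sigma,\\
\text{or }\sigma\subset\overline{D(\lambda_1,r/10)}\text{ for some }\lambda_1\in\sigma\text{ with }|\im\lambda_1|<r/20 .
\end{gathered}
\end{equation}
With a finite set $\sigma$ we associate
\[
\theta_\sigma(z)=2\tau-\sum_{\lambda\in\sigma}\frac{2|\im\lambda|}{(z-\lambda)(z-\bar\lambda)},\qquad
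\Theta_\sigma(x,s)=\max_{|z-x|\le s}|\theta_\sigma(z)| .
\]
One may think of $\theta_\sigma(x)$ as the bandwidth left at $x$ to functions vanishing on $\sigma$. The next lemma says that $\theta_\sigma$ behaves like a polynomial of bounded degree, however many points the cluster has.

\begin{lem}\label{lem:theta}
There is $\nu\ge1$ with the following property. Let $\sigma$ be a cluster, $x\in\R$, $r=\dist(x,\sigma)\ge20K$ and $0<s\le t\le r/2$. Then
\[
\Theta_\sigma(x,t)\lesssim(t/s)^\nu\,\Theta_\sigma(x,s),\qquad \Theta_\sigma(x,r/2)\gtrsim1,
\]
and $[x-s,x+s]$ contains an interval of length $\asymp s$ on which $|\theta_\sigma|\gtrsim\Theta_\sigma(x,s)$.
\end{lem}

\begin{proof}
Put $b=2\tau-\theta_\sigma$. We may assume $b\not\equiv0$. By \eqref{eq:cluster}, $r\le|\lambda-x|\le(2K+1)r$ on $\sigma$. By \eqref{eq:alt}, one of the two real half-lines issuing from $x$, say $[x,\infty)$, is at distance at least $r/(20K)$ from $\sigma$. Let $V$ be the union of $D(0,1)$ and the $1/(20K)$-neighbourhood of $[0,\infty)$. The function $b(x+r\xi)/b(x)$ is a convex combination of functions $|\mu|^2/((\xi-\mu)(\xi-\bar\mu))$ with $\mu,\bar\mu\notin V$ and $|\mu|\le2K+1$. So it is locally bounded in $V$ and tends to $0$ as $\xi\to+\infty$, both uniformly in $\sigma$ and $x$. It equals $1$ at $0$. Therefore the functions
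\[
g(\xi)=\frac{\theta_\sigma(x+r\xi)}{2\tau+b(x)}=\alpha-(1-\alpha)\frac{b(x+r\xi)}{b(x)},\qquad 0<\alpha<1,
\]
form a normal family in $V$, no limit of which vanishes identically. It follows that $g$ has at most $\nu$ zeros in $D(0,3/4)$, with $\nu$ independent of $g$, and that $|g|\asymp|Q|$ for $|\xi|\le1/2$, where $Q$ is the monic polynomial with these zeros. The assertions now follow from the corresponding ones for polynomials of degree at most $\nu$, and from $2\tau+b(x)\ge2\tau$.
\end{proof}

\section{Main Results}

For an entire function $g$ put $\tau_\pm(g)=\limsup_{y\to+\infty}y^{-1}\log|g(\pm iy)|$.

\begin{defn}
Let $1<p<\infty$. We say that $\Lambda$ satisfies $(H)_{\tau,p}$ if
\begin{itemize}
\item[(i)] $\Lambda$ is the zero sequence of an entire function $S$ of exponential type with $\tau_+(S)=\tau_-(S)=\tau$;
\item[(ii)] $W^p$ satisfies $(A_p)$, where $W(x)=\max_{|t-x|\le1}|S(t)|$.
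\end{itemize}
\end{defn}

Such an $S$ is in the Cartwright class. It is thus a constant multiple of the product in Theorem \ref{thm:G}, a zero at the origin contributing a factor $z$.

\begin{thm}\label{thm:A}
Let $0<p\le\infty$ and let $\Lambda$ be a Blaschke sequence. Then $R_\Lambda$ is an isomorphism from $\PW$ onto $X^p_\tau(\Lambda)$ if and only if $1<p<\infty$ and $\Lambda$ satisfies $(H)_{\tau,p}$.
\end{thm}

\begin{rem}
By Remark \ref{rem:same}, the isomorphism is the one of Theorem \ref{thm:G} whenever that theorem applies. Neither of its hypotheses is a consequence of $(H)_{\tau,p}$. Take
\[
S(z)=e^{-i\tau z}+\frac{\sin\tau z}{2\tau z}.
\]
Then $\tau_\pm(S)=\tau$ and $1/2\le|S|\le3/2$ on $\R$, so $(H)_{\tau,p}$ holds for every $1<p<\infty$. The zeros have positive density, but each horizontal strip contains only finitely many of them. So they are not relatively dense. They are not $N$-Carleson either, because $\sum_{|\lambda|<r}d(\lambda)$ is not $O(r)$.
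\end{rem}

\begin{defn}
A partition $(\sigma_n)$ is \emph{complete and free} for $\PW$ if $R_\Lambda$ is injective and if, for every $f\in\PW$ and every set $E$ of indices, some function of $\PW$ equals $f$ on $\Lambda_E$ and vanishes on $\Lambda_{E^c}$.
\end{defn}

\begin{thm}\label{thm:B}
Let $1<p<\infty$ and let $(\sigma_n)$ be a partition of a sequence $\Lambda\subset\C$ into clusters. The following assertions are equivalent.
\begin{itemize}
\item[(1)] The partition is complete and free for $\PW$.
\item[(2)] $\Lambda$ satisfies $(H)_{\tau,p}$ and the partition satisfies $(GC)$.
\end{itemize}
In this case the range of $R_\Lambda$ is $X^p_\tau(\Lambda)$, and $\#\sigma_n\lesssim d(\lambda)$ for $\lambda\in\sigma_n$.
\end{thm}

The bound on $\#\sigma_n$ is attained, see Section \ref{sec:size}. For $p=2$, the Fourier transform and duality turn (1) into the statement that the subspaces below form an unconditional, hence Riesz, basis.

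\begin{cor}
Let $(\sigma_n)$ be a partition of $\Lambda$ into clusters. Let $\mathcal E_n$ be the span of the functions $t^je^{i\lambda t}$ with $\lambda\in\sigma_n$ and $j$ less than the multiplicity of $\lambda$. Then $(\mathcal E_n)$ is a Riesz basis of subspaces of $L^2(-\tau,\tau)$ if and only if $(H)_{\tau,2}$ and $(GC)$ hold.
\end{cor}

\section{Proofs}

\subsection{Paley--Wiener spaces}

We use standard facts from \cite{Le96} and \cite{Gar81}. By the Plancherel--P\'olya inequality, $f\mapsto e^{\pm i\tau z}f$ is bounded from $\PW$ into $H^p(\C_a^\pm)$ for each $a$. So $R_\Lambda$ is bounded into $X^p_\tau(\Lambda)$, and
\[
|f(z)|\lesssim\omega(z)\|f\|_p,\qquad \omega(z):=e^{\tau|\im z|}d(z)^{-1/p}.
\]
Moreover, if $B$ is a Blaschke product of $\C_a^\pm$ whose zeros are zeros of $f$, then
\begin{equation}\label{eq:blaschke}
|f(z)|\le C_a\,e^{\pm\tau\im z}|\im z-a|^{-1/p}|B(z)|\,\|f\|_p,\qquad z\in\C_a^\pm .
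\end{equation}

Let $g\not\equiv0$ be of exponential type and of polynomial growth on $\R$, and let $B_\pm$ be the Blaschke products of its zeros in $\C^\pm$. Then \cite[Lectures 16, 17]{Le96}
\begin{equation}\label{eq:cart}
\log|g(z)|=\tau_\pm(g)|\im z|+\mathcal P[\log|g|](z)+\log|B_\pm(z)|,\qquad z\in\C^\pm .
\end{equation}
The numbers $\tau_\pm(g)$ are additive under products and can be computed along any vertical line. Each of the sectors $|\arg(\pm z)|<\pi/4$ contains $(\tau_+(g)+\tau_-(g))r/2\pi+o(r)$ zeros of modulus less than $r$. If $\tau_+(g)+\tau_-(g)\le0$, then $g$ is a polynomial times $e^{ibz}$ with $b$ real.

\begin{lem}\label{lem:compact}
Let $g$ be entire, with $|g(z)|\le C(1+|z|)e^{\tau|\im z|}$ and $\max_{|z|\le C}|g|\ge1/C$. Then $\|g\|_{L^p(J)}\asymp\max_J|g|\asymp1$ for every unit interval $J\subset[-C,C]$, and $|g|\gtrsim1$ on some circle $|z|=r$ with $1/2<r<1$. The constants depend only on $C,\tau,p$.
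\end{lem}

\begin{proof}
These functions form a compact set for locally uniform convergence, and this set does not contain $0$.
\end{proof}

The next two lemmas repeat arguments from \cite{LS97}.

\begin{lem}\label{lem:gen}
Suppose that $R_\Lambda$ is injective on $\PW$ and that a nonzero $f_0\in\PW$ vanishes on $\Lambda$ with one copy of $\lambda_0$ removed. Then $S=(z-\lambda_0)f_0$ satisfies $(H)_{\tau,p}$(i).
\end{lem}

\begin{proof}
If $S$ had an additional zero $\mu$, then $S/(z-\mu)\in\PW$ would vanish on $\Lambda$. If $\tau_\pm(S)<\tau$, the same would be true of $S(z)(1-e^{\mp i\epsilon z})/z$ for small $\epsilon>0$.
\end{proof}

\begin{lem}\label{lem:Ap}
Let $1<p<\infty$ and $W>0$. If $\|W\|_{L^p(J)}\|W^{-1}\|_{L^q(I)}\lesssim|I|$ for all intervals $I$ and $J=I\pm10|I|$, then $W^p$ satisfies $(A_p)$.
\end{lem}

\begin{proof}
Multiply the inequalities for $(I,J)$ and $(J,I)$, and use H\"older's inequality $|J|\le\|W\|_{L^p(J)}\|W^{-1}\|_{L^q(J)}$.
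\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}

\subsubsection{Necessary conditions}

Let $R_\Lambda$ be an isomorphism. Finitely supported data belong to $X^p_\tau(\Lambda)$, as one sees by multiplying Blaschke products by rational functions. So Lemma \ref{lem:gen} provides $S$, with $S/(z-\lambda_0)\in\PW$. For $n\in\mathbb Z$ put
\[
M_n=\sup_{|\im z|\le3}|S(z)|e^{-(\re z-n)^2/2},\qquad F_n(z)=S(z)e^{-(z-n)^2}.
\]
Write $F_n(z)=\int\phi_n(\xi)e^{i\xi(z-n)}d\xi$. Shifting the line of integration in the inverse formula shows that $\phi_n$ decays faster than any exponential, and that $|\phi_n^{(j)}(\xi)|\le C_jM_ne^{-3|\xi|}$. Let $\chi$ be smooth, equal to $0$ on $(-\infty,-\tau]$ and to $1$ on $[\tau,\infty)$. Put
\[
F_n^+(z)=\int\chi(\xi)\phi_n(\xi)e^{i\xi(z-n)}d\xi,\qquad F_n^-=F_n^+-F_n .
\]
These are entire functions, and integration by parts gives, for every $k$,
\[
|e^{\pm i\tau z}F_n^\pm(z)|\le C_kM_n(1+|z-n|)^{-k},\qquad z\in\C^\pm_{\mp2}.
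\]
For a finite sequence $(c_n)$, the sums $F^\pm=\sum c_nF_n^\pm$ therefore have norm $\lesssim\|(c_nM_n)\|_{l^p}$ in $\mathcal H^p_\pm$. They agree on $\Lambda$, so they define a datum $a$ whose norm obeys the same bound.

We now write down the solution for this datum. Let
\[
\gamma^+(z)=\frac1{2\sqrt\pi}\int_0^\infty e^{-\xi^2/4+i\xi z}d\xi,\qquad \gamma^-(z)=-\gamma^+(-z),
\]
so that $\gamma^+-\gamma^-=e^{-z^2}$. In $\overline{\C^+}$ we have $\re\gamma^+>0$ and $\gamma^+(z)\sim i/(2\sqrt\pi z)$ at infinity, hence $|\gamma^+(z)|\asymp1/(1+|z|)$. For real $x$ we have $\im\gamma^+(x)=\pi^{-1/2}e^{-x^2}\int_0^xe^{t^2}dt$, so $x\im\gamma^+(x)\asymp1$ when $|x|\ge1$. Put $u^\pm=\sum c_n\gamma^\pm(z-n)$. The entire function
\[
f=F^+-Su^+=F^--Su^-
\]
is $O(e^{\tau|\im z|})$, belongs to $L^p(\R)$, and equals $a$ on $\Lambda$. Thus $\|f\|_p\lesssim\|a\|$, and consequently
\begin{equation}\label{eq:riesz}
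\|Su^\pm\|_{\mathcal H^p_\pm}\lesssim\|(c_nM_n)\|_{l^p}.
\end{equation}

With a single term, \eqref{eq:riesz} gives $|S(z)|\lesssim(1+|z-n|)e^{\tau|\im z|}M_n$ in $\C$. The supremum defining $M_n$ is therefore attained at a bounded distance from $n$, and Lemma \ref{lem:compact} applies to $S(n+\cdot)/M_n$. We get
\[
W(x)\asymp\|S\|_{L^p(n,n+1)}\asymp M_n\asymp M_{n+1},\qquad |x-n|\le1 .
\]
Let $c_n\ge0$, and let $J$ be a set of integers lying on one side of the support of $(c_n)$, at distance at least $2$ from it. Using the imaginary part of $u^+$ on $\R$, we deduce from \eqref{eq:riesz} that
\begin{equation}\label{eq:test}
\Big\|\Big(M_j\sum_n\frac{c_n}{|j-n|}\Big)_{j\in J}\Big\|_{l^p}\lesssim\|(c_nM_n)\|_{l^p}.
\end{equation}
If $p\le1$, a single term gives $\sum_{j:|j-n|\ge2}(M_j/M_n)^p/|j-n|\lesssim1$. If $p=\infty$, the choice $c_n=1/M_n$ gives $\sum_{n:|j-n|\ge2}(M_j/M_n)/|j-n|\lesssim1$. In both cases we sum over $1\le j,n\le L$ and use $t+1/t\ge2$. This yields $L\log L\lesssim L$, which is false. Hence $1<p<\infty$.

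Finally take $c_n=M_n^{-q}$ on an interval of integers. Then \eqref{eq:test} gives the hypothesis of Lemma \ref{lem:Ap} for $|I|\ge1$. For $|I|<1$ it is obvious. So (ii) holds.

\subsubsection{Sufficient conditions}

Assume $(H)_{\tau,p}$. Condition $(A_p)$ implies that $W^{-1}/(1+|x|)\in L^q$, and that $\|W\|_{L^p(I)}\lesssim(|I|/|J|)\|W\|_{L^p(J)}$ for intervals $J\subset I$. Since $|S(t)|\le W$ on $[t-1,t+1]$, we get
\[
|S(t)|\lesssim(1+|t-x|)\max_{[x-2,x+2]}|S|,\qquad t,x\in\R .
\]
By \eqref{eq:cart} and Lemma \ref{lem:compact}, it follows that
\begin{equation}\label{eq:growth}
|S(z)|\lesssim(1+|z-x|)e^{\tau|\im z|}W(x),\qquad z\in\C,\ x\in\R,
\end{equation}
and that $|S|\gtrsim W(x)$ on a circle $|z-x|=r$ with $1/2<r<1$. By the maximum principle, if $F$ is holomorphic for $|\im z|<2$ and vanishes on $\Lambda^+\cap\Lambda^-$, then
\begin{equation}\label{eq:division}
W(x)\max_{|z-x|\le1/2}|F(z)/S(z)|\lesssim\max_{|z-x|\le1}|F(z)| .
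\end{equation}

Let $f\in\PW$ vanish on $\Lambda$. Then $g=f/S$ is entire of exponential type. By \eqref{eq:division} and subharmonicity, $Wg\in L^p\cap L^\infty$. By \eqref{eq:growth}, $W(x)\gtrsim1/(1+|x|)$. So $g$ has polynomial growth on $\R$ and $\tau_\pm(g)\le0$, which makes it a polynomial. As $g/(1+|x|)\in L^1$ by H\"older's inequality, $g=0$. Thus $R_\Lambda$ is injective.

Let $a\in X^p_\tau(\Lambda)$, with extensions $F^\pm$. The function $u=(F^+-F^-)/S$ is holomorphic for $|\im z|<1$. Put $u^*(x)=\max_{|z-x|\le1/2}|u(z)|$. By \eqref{eq:division} and subharmonicity, $\|Wu^*\|_p\lesssim\|F^+\|+\|F^-\|$, and so $u^*/(1+|x|)\in L^1$. The Cauchy integrals
\[
u^\pm(z)=\frac1{2\pi i}\int_\R\frac{u(t)}{t-z}\,dt,\qquad z\in\C^\pm,
\]
extend holomorphically to $\C^\pm_{\mp1}$, with $u^+-u^-=u$. Moving the line of integration to $\R\mp i/2$, we see that $u^\pm(z)=O(1+|z|)$ in $\C^\pm$. The formulas
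\[
f=F^\pm-Su^\pm\quad\text{in }\C^\pm_{\mp1}
\]
therefore define an entire function of type at most $\tau$, equal to $a$ on $\Lambda$. The Hilbert transform is bounded on $L^p(W^p)$ by \cite{HMW73}, so $\|Su^+\|_p\le\|Wu^+\|_p\lesssim\|Wu\|_p$. Hence $\|f\|_p\lesssim\|F^+\|+\|F^-\|$, and the proof is complete. \qed

\subsection{Proof of Theorem \ref{thm:B}}

\subsubsection{Sufficient conditions}

Assume (2). By Theorem \ref{thm:A}, $R_\Lambda$ is an isomorphism onto $X^p_\tau(\Lambda)$. By $(GC)$ and the corona theorem, for each $E$ there are functions in $H^\infty(\C^\pm_{\mp2})$ equal to $1$ on $\Lambda_E\cap\Lambda^\pm$ and to $0$ on $\Lambda_{E^c}\cap\Lambda^\pm$. They multiply $\mathcal H^p_\pm$ into itself, and (1) follows. By \eqref{eq:growth} and Jensen's formula, $D(x,r)$ contains $O(r)$ points of $\Lambda$ for $x\in\R$ and $r\ge1$. With \eqref{eq:cluster}, this gives the bound on $\#\sigma_n$.

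\medskip
From now on we assume (1).

\subsubsection{Projections and mixed points}

Let $Z_E$ be the space of functions of $\PW$ vanishing on $\Lambda_E$. Let $P_Ef$ be the function of $Z_{E^c}$ that equals $f$ on $\Lambda_E$. Each $P_E$ is bounded, by the closed graph theorem. By normal families and uniqueness, $\{E:\|P_E\|\le M\}$ is closed in $\{0,1\}^{\mathbb N}$. By Baire's theorem it has an interior point for some $M$, and it follows that $\sup_E\|P_E\|<\infty$. Any datum on the finite set $\sigma_1$ can be interpolated in $\PW$. Applying $P_{\{1\}}$, we see that Lemma \ref{lem:gen} provides $S$, with $S/(z-\lambda_0)\in\PW$.

Consider the continuous functions
\[
\kappa_E(z)=\omega(z)^{-1}\sup\{|f(z)|:f\in Z_E,\ \|f\|_p\le1\}.
\]
The function $k_z(\zeta)=\sin\tau(\zeta-\bar z)/(\zeta-\bar z)$ satisfies $|k_z(z)|\asymp\omega(z)\|k_z\|_p$. Put $\alpha_E=(P_Ek_z)(z)/k_z(z)$. Then
\begin{equation}\label{eq:alpha}
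\kappa_{E^c}(z)\gtrsim|\alpha_E|,\qquad\kappa_E(z)\gtrsim|1-\alpha_E| .
\end{equation}
So there is $\delta>0$ with $\kappa_E+\kappa_{E^c}\ge2\delta$ everywhere, for all $E$. By \eqref{eq:blaschke}, $\kappa_E\lesssim|B_E^+|$ for $\im z\ge-3/2$. Also $|B^+_E(x+iy)|\ge|B^+_E(x-3i/2)|$ for $-2<y<-3/2$. The lower half-plane is symmetric, so $(GC)$ holds. It remains to prove that $W^p$ satisfies $(A_p)$.

The open set $\Omega_n=\{\kappa_{\{n\}}<\delta\}$ contains $\sigma_n$, and $\kappa_{\{n\}^c}\ge\delta$ on it. Since $\kappa_{\{k\}}\ge\kappa_{\{n\}^c}$ for $k\ne n$, these sets are pairwise disjoint. In particular they do not cover $\C$.

Let $z\notin\bigcup\Omega_n$. We claim that $\min(\kappa_E(z),\kappa_{E^c}(z))\gtrsim1$ for some $E$. If $|\alpha_{\{n\}}|\ge1/4$ for some $n$, take $E=\{n\}$ and use \eqref{eq:alpha}. Otherwise, note that $\alpha_{\{1,\dots,n\}}\to1$ by normal families and uniqueness. So $1/4\le|\alpha_E|\le1/2$ for some $E=\{1,\dots,n\}$, and \eqref{eq:alpha} applies again. If $|\im z|<1$, the same lower bound holds, with a smaller constant, at some point of the segment $\re z+[i,2i]$. This follows by compactness, applied to the product of two nearly extremal functions.

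We can therefore fix $\delta_1>0$ as follows. Call $z$ \emph{mixed} if $|\im z|\ge1$ and $\min(\kappa_E(z),\kappa_{E^c}(z))\ge\delta_1$ for some $E$. Then every point outside $\bigcup\Omega_n$ lies within distance $3$ of a mixed point. For $x\in\R$, let $\rho(x)$ be the distance from $x$ to the set of mixed points. This function is $1$-Lipschitz and $\rho\ge1$. By connectedness, if $\rho(x)>3$ then
\begin{equation}\label{eq:owned}
D(x,\rho(x)-3)\subset\Omega_n\quad\text{for one }n .
\end{equation}

The following identity is our main tool. Let $z\notin\Lambda$, $F\in Z_E$ and $G\in Z_{E^c}$. Then
\begin{equation}\label{eq:identity}
\frac{F(z)G(z)}{S(z)}\,\frac{S}{\cdot-z}=\frac{G(z)F}{\cdot-z}-P_{E^c}\Big(\frac{G(z)F-F(z)G}{\cdot-z}\Big).
\end{equation}
Indeed, the function $G(z)\big(F-F(z)S/S(z)\big)/(\cdot-z)$ belongs to $Z_E$, and it agrees on $\Lambda_{E^c}$ with the function to which $P_{E^c}$ is applied. For $|\im z|\ge1$ we deduce that
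\begin{equation}\label{eq:basic}
\frac{|F(z)G(z)|}{|S(z)|}\,\Big\|\frac S{\cdot-z}\Big\|_p\lesssim\frac{\omega(z)}{d(z)}\|F\|_p\|G\|_p .
\end{equation}

Let $z=x+iy$ be mixed, and put $h=|y|$ and $m(z)=|S(z)|e^{-\tau h}$. Choose $F_z\in Z_E$ and $G_z\in Z_{E^c}$, equal to $1$ at $z$ and of norm $\lesssim1/\omega(z)$. By \eqref{eq:identity},
\begin{equation}\label{eq:split}
S_z:=\frac S{S(z)}=F_z+\frac{\cdot-z}{h}\,\Phi_z,\qquad\Phi_z\in Z_E,\quad\|\Phi_z\|_p\lesssim1/\omega(z).
\end{equation}
Exchanging $E$ and $E^c$ if necessary, we may require $F_z$ and $\Phi_z$ to vanish on any one given cluster.

Let $u_z=\log(|S|/m(z))$ on $\R$. By \eqref{eq:basic}, $\int e^{pu_z(x+hs)}(1+|s|)^{-p}ds\lesssim1$, and hence $\mathcal P[\max(u_z,0)](z)\lesssim1$. By \eqref{eq:cart}, $\mathcal P[u_z](z)\ge0$. Using also Jensen's inequality, we obtain
\begin{equation}\label{eq:poisson}
\mathcal P[|u_z|](z)\lesssim1,\qquad\|S\|_{L^p(x-h,x+h)}\gtrsim m(z)h^{1/p}.
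\end{equation}

\subsubsection{Rescaling at a mixed point}

\begin{lem}\label{lem:rescale}
Let $z=x+iy$ be mixed, $h=|y|$ and $s\ge2h$. Let $\sigma$ be a cluster or the empty set, with $\dist(x,\sigma)>s$ and $\Theta_\sigma(x,s)\le\beta/h$. Choose $F_z,\Phi_z$ vanishing on $\sigma$. Let $U$ be a holomorphic square root of $\prod_{\lambda\in\sigma}(\zeta-\bar\lambda)/(\zeta-\lambda)$ in $D(x,s)$, and write $\tilde f(\xi)=(Uf)(x+h\xi)/U(z)$. Then $|U|=1$ on the real axis, $|U(z)|\asymp e^{-\tau h}$, and for $f=F_z$ and $f=\Phi_z$,
\[
\|\tilde f\|_{L^p(-s/h,s/h)}\lesssim1,\qquad|\tilde f(\xi)|\lesssim e^{\beta|\im\xi|/2}\quad(|\xi|\le s/h-1).
\]
The constants depend on an upper bound for $\beta$.
\end{lem}

\begin{proof}
By symmetry it suffices to estimate in $\C^+$. Let $B_1$ and $B_2$ be the Blaschke products of $\C^+$ with zeros $\sigma\cap\C^+$ and $\bar\sigma\cap\C^+$. Then $|U|^2=|B_2/B_1|$. The function $T=e^{-2i\tau\zeta}B_1B_2$ is unimodular on $\R$ and satisfies $T'/T=-i\theta_\sigma$. So at a point $\zeta\in D(x,s)$ with $\eta=\im\zeta>0$,
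\[
e^{-\beta\eta/2h}\le|T|^{1/2}=|UB_1|e^{\tau\eta}\le e^{\beta\eta/2h}.
\]
The first inequality gives $|U(z)|\gtrsim e^{-\tau h}$. The second one and \eqref{eq:blaschke} give $|Uf(\zeta)|\lesssim\eta^{-1/p}e^{\beta\eta/2h}\|f\|_p$. Now $\|f\|_p\lesssim h^{1/p}e^{-\tau h}$. Taking $f=F_z$ and $\zeta=z$ yields $|U(z)|\lesssim e^{-\tau h}$. We also obtain the $L^p$ bound and $|\tilde f(\xi)|\lesssim|\im\xi|^{-1/p}e^{\beta|\im\xi|/2}$. The singular factor is removed by averaging over discs of radius $1$.
\end{proof}

Note that $\tilde S_z=\tilde F_z+(\xi-iy/h)\tilde\Phi_z$ by \eqref{eq:split}, and that $\tilde S_z=\tilde F_z=1$ at $\xi=iy/h$.

\begin{lem}\label{lem:band}
There is $L\ge2$ such that $\Theta_\sigma(x,Lh)>1/(Lh)$ whenever $x+iy$ is mixed, $h=|y|$, and $\sigma$ is a cluster with $\dist(x,\sigma)>Lh$.
\end{lem}

\begin{proof}
Otherwise apply Lemma \ref{lem:rescale} with $s=Lh$, $\beta=1/L$ and $L\to\infty$. A limit of the $\tilde F_z$ is a bounded entire function which is nonzero and belongs to $L^p(\R)$. This contradicts Liouville's theorem.
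\end{proof}

\subsubsection{The distance to the mixed points}

\begin{lem}\label{lem:main}
Let $x_0\in\R$ and $\rho=\rho(x_0)$, and let $z=x+iy$ be mixed with $|z-x_0|\le\rho+1$. Put $h=|y|$. Then:
\begin{itemize}
\item[(a)] $h\asymp\rho$;
\item[(b)] if $\rho$ is large, there is a cluster $\sigma$ such that $\dist(x_0,\sigma)\ge20\rho$, $\dist(x_0,\sigma)\gtrsim\rho^{1+1/\nu}$ and $\Theta_\sigma(x_0,10\rho)\lesssim1/\rho$;
\item[(c)] $W(t)\asymp\|S\|_{L^p(t,t+1)}\asymp m(z)$ for $|t-x_0|\le\rho/4$.
\end{itemize}
\end{lem}

\begin{proof}
If $\rho$ is bounded, (a) is trivial and (c) follows from \eqref{eq:split} and Lemma \ref{lem:compact}. So let $\rho$ be large. By \eqref{eq:owned}, $D=D(x_0,\rho-3)\subset\Omega_n$ for some $n$. Put $\sigma=\sigma_n$. The disc $D$ contains no point of $\Lambda\setminus\sigma$.

\emph{Step 1: a bound for $\theta_\sigma$.} By \eqref{eq:alt}, there is a real $x_1$ with $|x_1-x_0|\le\rho/4$ and $r_1=\dist(x_1,\sigma)\ge\rho/(20K)$. Let $s=\rho/(40K)$ and $J=[x_1-s,x_1+s]$. For $t\in J$, the function $\log|S(t+i\eta)S(t-i\eta)|$ is smooth and even in $\eta$ near $0$. Differentiating \eqref{eq:cart} at $\eta=0+$, we find
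\begin{equation}\label{eq:normal}
\theta_\sigma(t)=-2\,\partial_\eta\mathcal P[u_z](t)+\sum_{\lambda\in\Lambda\setminus\sigma}\frac{2|\im\lambda|}{|t-\lambda|^2}.
\end{equation}
The points $t\pm i\rho/4$ lie in $\Omega_n$, where $\kappa_{\{n\}^c}\ge\delta$. By \eqref{eq:blaschke}, the Blaschke products of $(\Lambda\setminus\sigma)\cap\C^\pm$ are bounded below at these points. Since $|t-\lambda|\ge\rho/2$ on $\Lambda\setminus\sigma$, the sum in \eqref{eq:normal} is $O(1/\rho)$.

By Lemma \ref{lem:theta}, $J$ contains an interval of length $\asymp\rho$ on which the real function $\theta_\sigma$ has modulus $\gtrsim\Theta_\sigma(x_1,s)$, and hence constant sign. Let $\varphi$ be a fixed nonnegative smooth bump, rescaled to this interval. On $\R$ we have $|\partial_\eta\mathcal P[\varphi](t)|\lesssim\rho/(\rho^2+(t-x_0)^2)$. Integrate \eqref{eq:normal} against $\varphi$, move $\partial_\eta\mathcal P$ onto $\varphi$, and use \eqref{eq:poisson}:
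\[
\rho\,\Theta_\sigma(x_1,s)\lesssim1+\int\frac{\rho\,|u_z(t)|\,dt}{\rho^2+(t-x_0)^2}\lesssim1+\frac\rho h\,\mathcal P[|u_z|](z)\lesssim\frac\rho h .
\]
Lemma \ref{lem:theta} now gives $1\lesssim\Theta_\sigma(x_1,r_1/2)\lesssim(r_1/\rho)^\nu/h$, that is, $r_1\gtrsim\rho h^{1/\nu}$. So there is a constant $h_0$ such that, for $h\ge h_0$,
\begin{equation}\label{eq:far}
\dist(x_0,\sigma)\ge20\rho,\qquad\dist(x_0,\sigma)\gtrsim\rho h^{1/\nu},\qquad\Theta_\sigma(x_0,10\rho)\lesssim1/h .
\end{equation}
The last bound comes from Lemma \ref{lem:theta} with radii $s$ and $11\rho$.

\emph{Step 2: proof of (a).} Suppose that $h/\rho\to0$ along a sequence of such configurations. Choose $F_z,\Phi_z$ vanishing on $\sigma$. Apply Lemma \ref{lem:rescale} with radius $\rho$, using the cluster $\sigma$ if $h\ge h_0$ and the empty set if $h<h_0$. In both cases $\beta$ is bounded. Along a subsequence, $\tilde F_z\to F_\infty$ and $\tilde S_z\to S_\infty$ locally uniformly. These limits are nonzero entire functions of exponential type and of polynomial growth on $\R$, and $F_\infty\in L^p(\R)$.

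We have $\rho-h\le|x-x_0|\le\rho+1$. So, along a further subsequence, the rescaled discs $(D-x)/h$ eventually contain each compact subset of a half-plane $\Pi=\{\pm\re\xi>4\}$. The zeros of $S_\infty$ in $\Pi$ are limits of rescaled points of $\sigma$. By \eqref{eq:cluster} they form a bounded, hence finite, set. The formula for the density of zeros then gives
\[
\tau_+(S_\infty)+\tau_-(S_\infty)=0 .
\]
Let $\zeta\in D\setminus\Lambda$ with $|\im\zeta|\ge1$. Apply \eqref{eq:basic} at $\zeta$, with $E=\{n\}$, $F=F_z$, and $G$ nearly extremal for $\kappa_{\{n\}^c}(\zeta)\ge\delta$. By \eqref{eq:poisson}, $\|S/(\cdot-\zeta)\|_p\gtrsim m(z)h^{1/p}/(h+|\zeta-x|)$. Hence
\[
|F_z(\zeta)|\lesssim|S_z(\zeta)|\,\frac{h+|\zeta-x|}{|\im\zeta|}.
\]
In the limit, $|F_\infty(\xi)|\lesssim|S_\infty(\xi)|(1+|\xi|)/|\im\xi|$ for $\xi\in\Pi$ with $|\im\xi|\ge1$. Looking along a vertical line in $\Pi$, we get $\tau_\pm(F_\infty)\le\tau_\pm(S_\infty)$. So $F_\infty$ is a nonzero polynomial times $e^{ib\xi}$ with $b$ real, which is not in $L^p(\R)$. This contradiction proves (a).

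\emph{Step 3: proof of (b) and (c).} For large $\rho$ we now have $h\ge h_0$, so (b) follows from \eqref{eq:far}. Apply Lemma \ref{lem:rescale} with the cluster $\sigma$ and radius $8\rho$. The function $US_z/U(z)$ is bounded in $D(x_0,3\rho)$, equals $1$ at $z\in D(x_0,2\rho)$, and has no zeros in $D(x_0,\rho/2)$. By normal families and Hurwitz's theorem, its modulus is $\asymp1$ in $D(x_0,\rho/3)$. So $|S(t)|\asymp|U(z)S(z)|\asymp m(z)$ for real $t$ with $|t-x_0|<\rho/3$, which gives (c).
\end{proof}

\begin{lem}\label{lem:sub}
Let $\epsilon=1/(\nu+1)$. If $x,t\in\R$ and $|t-x|\ge\rho(x)/2$, then $\rho(t)\lesssim\rho(x)^\epsilon|t-x|^{1-\epsilon}$.
\end{lem}

\begin{proof}
Put $s=|t-x|$, so that $\rho(t)\le3s$. The claim is trivial if $\rho(t)$ is bounded or if $s\le2L\rho(x)$, with $L$ from Lemma \ref{lem:band}. Otherwise let $\sigma$ be the cluster given by Lemma \ref{lem:main}(b) at $t$, and let $r=\dist(t,\sigma)$. If $s\ge r/8$, then $\rho(t)^{1+1/\nu}\lesssim s$, which suffices.

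If $s<r/8$, take a mixed point $z$ with $|z-x|\le2\rho(x)$, and let $h=|\im z|$. Then $D(\re z,Lh)\subset D(t,4s)$. Lemmas \ref{lem:band} and \ref{lem:theta} give
\[
\frac1{\rho(x)}\lesssim\Theta_\sigma(t,4s)\lesssim\Big(\frac s{\rho(t)}\Big)^\nu\Theta_\sigma(t,\rho(t))\lesssim\frac{s^\nu}{\rho(t)^{\nu+1}}.\qedhere
\]
\end{proof}

Lemma \ref{lem:sub} has two consequences. First, exchanging $x$ and $t$ in it shows that $\rho(t)\asymp\rho(x)$ for $|t-x|\le20\rho(x)$. A bounded number of applications of Lemma \ref{lem:main}(c) then gives
\begin{equation}\label{eq:flat}
W(t)\asymp W(x),\qquad|t-x|\le20\rho(x).
\end{equation}
Second, splitting the integral at $|s-t|=\rho(t)/2$, we obtain
\begin{equation}\label{eq:marc}
\sup_{t\in\R}\int_\R\frac{\rho(s)^{q-1}}{(\rho(s)+|s-t|)^q}\,ds<\infty .
\end{equation}

\subsubsection{The Muckenhoupt condition}

We check the hypothesis of Lemma \ref{lem:Ap}. Let $I$ be a compact interval and $J=I\pm10|I|$. If $\rho(x)\ge|I|$ for some $x\in I$, the inequality follows from \eqref{eq:flat}. So assume that $\rho<|I|$ on $I$. In particular $|I|>1$.

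Cover $I$ by finitely many intervals $I_j$, centred at points $x_j\in I$ and of length $\rho(x_j)/2$, so that no point lies in more than two of them. Choose mixed points $z_j$ with $|z_j-x_j|\le\rho(x_j)+1$. Put $h_j=|\im z_j|$ and $m_j=m(z_j)$. By Lemma \ref{lem:main}(a), $h_j\asymp|I_j|$ and $\rho(s)+|s-t|\lesssim|t-z_j|$ for $s\in I_j$, $t\in\R$. So \eqref{eq:marc} shows that $\sum_j(h_j/|t-z_j|)^q\lesssim1$ on $\R$. By H\"older's inequality, for any functions $g_j\in L^p(\R)$,
\begin{equation}\label{eq:holder}
\Big\|\sum_j\frac{g_j}{\cdot-z_j}\Big\|_p^p\lesssim\sum_jh_j^{-p}\|g_j\|_p^p .
\end{equation}

Each $z_j$ comes with its own set $E_j$ and functions $F_{z_j}\in Z_{E_j}$, $G_{z_j}\in Z_{E_j^c}$. We pass to a common set by averaging. Let $E$ be a random union of atoms of the finite algebra generated by the $E_j$, each atom being included independently with probability $1/2$. Put
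\[
F_j=P_{E^c}F_{z_j}\in Z_E,\qquad G_j=P_EG_{z_j}\in Z_{E^c}.
\]
These functions have norm $\lesssim1/\omega(z_j)$, so their values at $z_j$ are bounded. Moreover $F_j$ depends only on the atoms in $E_j^c$, and $G_j$ only on those in $E_j$. Hence $F_j(z_j)$ and $G_j(z_j)$ are independent, each has mean $1/2$, and their product has mean $1/4$.

Write \eqref{eq:identity} for $F_j,G_j,z_j$, multiply by $c_jS(z_j)$, and sum over $j$. The same projection $P_{E^c}$ occurs in all terms, so \eqref{eq:holder} bounds both sums on the right. Taking the expectation, we find
\[
\Big\|S\sum_j\frac{c_j}{\cdot-z_j}\Big\|_p^p\lesssim\sum_j|c_j|^pm_j^ph_j^{1-p}.
\]
Choose $c_j=h_jm_j^{-q}$. The right side becomes $\Sigma=\sum_jc_j$, and $\Sigma\gtrsim\int_IW^{-q}$ by Lemma \ref{lem:main}(c). The $z_j$ lie within $2|I|$ of $I$. So for $t\in J$ the real parts of the $1/(t-z_j)$ have the same sign and modulus $\gtrsim1/|I|$. Therefore
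\[
\|S\|_{L^p(J)}\,\Sigma/|I|\lesssim\Sigma^{1/p}.
\]
Finally $\|W\|_{L^p(J)}\lesssim\|S\|_{L^p(J)}$, by Lemma \ref{lem:main}(c) and \eqref{eq:flat}, since $|J|>1$. Thus $\|W\|_{L^p(J)}\|W^{-1}\|_{L^q(I)}\lesssim|I|$, and Theorem \ref{thm:B} is proved. \qed

\section{About the size of the clusters}\label{sec:size}

We first show that multiplicities of order $d(\lambda)$ occur in Theorem \ref{thm:B}. Let $B$ be the Blaschke product of $\C^+$ with zeros $z_n=16^n+2^ni$ of multiplicities $k_n=\lfloor c2^n\rfloor$. Take $c>0$ so small that $|B'|\le\tau$ on $\R$. We complete these zeros by the usual atomization of a measure. Cut $\R$ into intervals $I_j$ of mass $1$ for $d\mu=(2\tau-|B'|)\,dt/2\pi$, and let $t_j$ be their barycentres. The $t_j$ are separated. In
\[
V(z)=\sum_j\Big(\log|z-t_j|-\int_{I_j}\log|z-t|\,d\mu(t)\Big)
\]
the $j$-th term is $O(\dist(z,I_j)^{-2})$, so $V(z)=\log\min(1,\dist(z,\{t_j\}))+O(1)$. The function $\tau|\im z|+\mathbf 1_{\C^+}\log|B|+V$ has Riesz measure $\sum k_n\delta_{z_n}+\sum\delta_{t_j}$. It is therefore $\log|S|$ for an entire function $S$ with $\tau_\pm(S)=\tau$ and $W\asymp1$.

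Take the distinct zeros of $S$ as clusters. The factor belonging to $z_n$ has modulus at least $\exp(-C4^{-n})$ outside $D(16^n,16^n/2)$, and these discs are disjoint. The product of all these factors is bounded below for $|\im z|\le1$. The factors of the separated real points $t_j$ have a product bounded below, except near the $t_j$, where it is enough to omit one factor. So at each point the product over all clusters but one is bounded below, and $(GC)$ holds. The partition is thus complete and free for every $1<p<\infty$, although $\Lambda$ is not $N$-Carleson for any $N$.

The implication $(2)\Rightarrow(1)$ of Theorem \ref{thm:B} did not use \eqref{eq:cluster}. One might hope that the converse also holds for every partition into finite sets. This is false.

\begin{thm}\label{thm:C}
Let $\psi$ be a positive function on $[0,\infty)$ increasing to infinity. There are a sequence $\Lambda$ and a partition into finite sets with $\operatorname{diam}\sigma_n\le\psi(\dist(0,\sigma_n))$ such that, for every $1<p<\infty$, the partition is complete and free for $PW^p_\pi$ but $(H)_{\pi,p}$ fails.
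\end{thm}

\begin{proof}
Put
\[
g_k(z)=\sin\big((\pi-1/k)z\big)\frac{\sin(z/k)}{z/k},\qquad S(z)=\sin\pi z-\sum_{k\ge1}g_k(z-x_k).
\]
Here the $x_k$ are even integers with $x_{k+1}\ge4x_k$. Let $r_k=Ck+1/2$ with $C$ a large integer, and take the $x_k$ so large that $x_1\ge100C$ and $\psi(x_k/2)\ge2r_k$. Consider the disjoint discs $D(x_k,r_k)$, together with the discs $D(j,1/4)$ for the integers $j$ outside them. We have $|g_k(z)|\le e^{\pi|\im z|}\min(1,k/|z|)$. So $|S(z)|\lesssim e^{\pi|\im z|}$ everywhere and, if $C$ is large, outside the discs
\[
|S(z)-\sin\pi z|\le\tfrac12|\sin\pi z|,\qquad |S(z)|\asymp e^{\pi|\im z|}.
\]
Let $\Lambda$ be the zero sequence of $S$, partitioned according to the discs. By Rouch\'e's theorem each small disc contains one zero, so the diameters are as required.

If $f\in PW^p_\pi$ vanishes on $\Lambda$, then $f/S$ is bounded outside the discs, hence everywhere. It tends to $0$ along $i\R$, so $f=0$.

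Let $E$ be finite, and let $\Gamma$ be the union of the corresponding circles. For $f\in PW^p_\pi$, let $f_E$ be $S$ times the sum of the principal parts of $f/S$ on $\Lambda_E$. It belongs to $PW_\pi^p$, equals $f$ on $\Lambda_E$, and vanishes on $\Lambda_{E^c}$. For $x\in\R\setminus\Gamma$ it equals
\[
\frac{S(x)}{2\pi i}\int_\Gamma\frac{f(\zeta)\,d\zeta}{S(\zeta)(x-\zeta)},
\]
plus $f(x)$ if $x$ is inside $\Gamma$. Arc length on $\Gamma$ is a Carleson measure in both half-planes, uniformly in $E$. So $\|f/S\|_{L^p(\Gamma)}\lesssim\|f\|_p$ and, by duality, the Cauchy integral is bounded from $L^p(\Gamma)$ to $L^p(\R)$. Hence $\|f_E\|_p\lesssim\|f\|_p$ uniformly in $E$. Infinite sets $E$ follow by normal families, so the partition is free.

For $|t|\le2$ we have $|\sin\pi t-g_k(t)|\lesssim1/k$, and the other terms of the series contribute $O(1/k)$ at $x_k+t$. Thus $W\lesssim1/k$ on $[x_k,x_k+1]$, whereas $W\gtrsim1$ on $[x_k+r_k,x_k+2r_k]$. For $I=[x_k,x_k+2r_k]$ we get $\|W\|_{L^p(I)}\|W^{-1}\|_{L^q(I)}\gtrsim k^{1/p}|I|$, so $(A_p)$ fails. Any function satisfying $(H)_{\pi,p}$ for $\Lambda$ would be a constant multiple of $S$, and the proof is complete.
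\end{proof}

Partitions into sets of unbounded size therefore require a criterion of a different kind. We do not obtain one here.

\end{document}
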